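\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\S{\mathcal{S}}
\def\Sbar{\overline{\mathcal{S}}}
\def\E{\mathcal{E}}
\def\X{\mathcal{X}}
\def\Z{\mathcal{Z}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\spec{\operatorname{spec}}
\def\rank{\operatorname{rank}}

\begin{document}

\title{Using the minimum degree to prescribe the whole spectrum of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse eigenvalue problem of a graph $G$ asks for the spectra of the real symmetric matrices whose nonzero off-diagonal entries sit exactly on the edges of $G$. It is known that every list of distinct numbers occurs and, by Hall's Delta Theorem, that one eigenvalue can have multiplicity as large as the minimum degree $\delta$. This paper shows that a large minimum degree allows all the eigenvalues to be multiple at once. If $G$ is connected and $\delta\geq 160m^2$, then every list of $|G|$ real numbers with multiplicities at most $m$ is the spectrum of such a matrix with the Strong Spectral Property, and the order $m^2$ is best possible for matrices with this property. Moreover, every graph on $n$ vertices with $\delta\geq2$ has such a matrix with $O(n\log\delta/\delta)$ distinct eigenvalues, which is best possible up to the logarithm.
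\end{abstract}

\noindent{\bf Keywords:}
inverse eigenvalue problem, Strong Spectral Property, Strong Arnold Property, minimum degree, minimum number of distinct eigenvalues.
\medskip

\noindent{\bf AMS subject classifications:}
05C40, 05C50, 15A18, 15A29.

\section{Introduction}

For a graph $G$ on $n$ vertices, let $\S(G)$ consist of the real symmetric matrices indexed by $V(G)$ in which an off-diagonal entry is nonzero exactly when it corresponds to an edge. The \textit{inverse eigenvalue problem} for $G$ is to decide which multisets of $n$ real numbers are spectra of matrices in $\S(G)$. It has been solved only for small graphs and for special families, and most work concerns two relaxations: the \textit{maximum nullity} $M(G)$, and the \textit{minimum number of distinct eigenvalues} $q(G)$ \cite{Ahmadi}, both taken over $\S(G)$.

The main tools are transversality conditions. The Strong Arnold Property (or SAP) of Colin de Verdi\`ere \cite{CdV} controls a single eigenvalue. Its counterpart for the whole spectrum was introduced in \cite{SSP}: a matrix $A$ has the \textit{Strong Spectral Property} (or SSP) if no nonzero symmetric matrix $X$ satisfies $A\circ X=I\circ X=O$ and $AX=XA$, where $\circ$ is the entrywise product. If $A$ has the SSP, then $A-\lambda I$ has the SAP for every $\lambda$, and the spectrum of $A$ remains realizable when edges are added to the graph.

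Lin \cite{Lin} asked which graph structures guarantee the SAP, and gave a sufficient condition through zero forcing. There are also two general existence theorems for a single eigenvalue. Lov\'asz, Saks, and Schrijver \cite{LSS} proved that $M(G)$ is at least the vertex connectivity $\kappa(G)$. Hall \cite{Hall} recently proved the Delta Conjecture, that $M(G)$ is at least the minimum degree $\delta(G)$, and his matrices have the SAP.

Much less is known about the whole spectrum. Every set of $n$ distinct numbers is realized by every graph on $n$ vertices \cite{MS13,SSP}. The bounds $q(G)\leq 2\chi(\overline{G})$ and, for Hamiltonian graphs, $q(G)\leq\lceil n/2\rceil$ are proved in \cite{SSP}, but neither goes below $n/2$ for a triangle-free graph. We are not aware of an earlier result showing that some constant minimum degree makes all spectra with multiplicities at most two realizable, or that $q(G)/n$ tends to zero as $\delta(G)$ grows.

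Our aim is to extend the Delta Theorem from one eigenvalue to all of them. Does a large minimum degree guarantee every spectrum with bounded multiplicities? And how few distinct eigenvalues does it guarantee?

In Section \ref{sec:attach}, we show how to attach a set of vertices to a matrix with the SSP while controlling the new eigenvalues. Section \ref{sec:spectra} answers the first question. Theorem \ref{thm:main} states that a connected graph realizes, with the SSP, every multiset that has $q$ distinct elements and multiplicities at most $m$, provided that
\[q\,\delta(G)\geq 160\,mn.\]
In particular, $\delta(G)\geq160m^2$ suffices for all multisets with multiplicities at most $m$. Proposition \ref{prop:sharp} shows that a minimum degree of about $m^2/2$ is necessary for the SSP. For highly connected graphs, Corollary \ref{cor:conn} allows multiplicities of order $\kappa(G)/\log^2n$.

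Section \ref{sec:q} answers the second question up to a logarithmic factor. Theorem \ref{thm:q} states that every graph with minimum degree $\delta\geq2$ satisfies
\[q(G)\leq \frac{168\,n\lceil\log_2\delta\rceil}{\delta},\]
while Example \ref{ex:chain} gives connected graphs with $q(G)\geq 2n/(\delta+1)$. The constants have not been optimized.

We write $G[W]$ for an induced subgraph and $N_W(v)$ for the set of neighbors of $v$ in $W$. A path may consist of one vertex. The submatrix of $A$ with rows $S$ and columns $T$ is $A[S,T]$, and $A^\dagger$ is the Moore--Penrose inverse of $A$. For $S\subseteq W$, we regard $\R^S$ as a coordinate subspace of $\R^W$. Spectra and their unions are multisets.

\subsection{The SSP as a smoothness condition}

Let $\Sbar(G)$ be the space of symmetric matrices that vanish on the non-edges of $G$. As in \cite{LOS}, a matrix $A\in\Sbar(G)$ has the \textit{SSP with respect to $G$} if no nonzero symmetric matrix commuting with $A$ vanishes on the diagonal and on all edges of $G$. For $A\in\S(G)$, this is the SSP.

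The symmetric matrices with spectrum $\Lambda$ form an analytic manifold $\E_\Lambda$, whose normal space at $A$ consists of the symmetric matrices commuting with $A$. Hence $A$ has the SSP with respect to $G$ if and only if the map that sends a matrix in $\E_\Lambda$ to its non-edge entries is a submersion at $A$; see \cite{SSP}. The matrices in $\Sbar(G)\cap\E_\Lambda$ with this property therefore form an analytic manifold $\X(G,\Lambda)$, which is open in $\Sbar(G)\cap\E_\Lambda$. Recall that a polynomial that is nonzero at one point of a connected analytic manifold is nonzero on a dense open subset.

\subsection{Maximum cardinality search}

Like Hall \cite{Hall}, we order the vertices by versions of maximum cardinality search \cite{TY}. Nagamochi and Ibaraki \cite{NI} showed that such orders produce many disjoint paths. We need a form of this idea that applies to determinants as well as to paths.

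\begin{definition}
Let $U\subseteq V(G)$, and let each $v\in U$ carry a nonnegative integer $a(v)$, its \textit{count}. To \textit{activate} $w\in U$ is to remove $w$ from $U$ and add one to the count of each neighbor of $w$ in $U$.

A \textit{staircase} of length $k\geq0$ is a sequence $x=(x_1,\ldots,x_k)$ in $U$, with repetitions allowed, such that $a(x_i)\geq i$ for all $i$. A set of $k$ vertices \textit{represents} $x$ if it can be listed as $s_1,\ldots,s_k$ with $s_i$ adjacent to $x_i$. In a \textit{pair of staircases}, both have the same length.
\end{definition}

\begin{lemma}
\label{lem:stair}
Let $(x,x')$ be a pair of staircases of length $k$ just after $w$ is activated. Suppose that, before the activation, the count of $w$ was at least $k$ or was the largest in $U$. Then, possibly after exchanging $x$ and $x'$, one of the following reductions gives a pair of staircases for the stage before the activation:
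\begin{itemize}
\item[\rm(R1)] keep $x$ and $x'$;
\item[\rm(R2)] delete from each of $x$ and $x'$ a suitable term adjacent to $w$;
\item[\rm(R3)] keep $x'$, delete from $x$ a suitable term adjacent to $w$, and append $w$ to $x$.
\end{itemize}
If sets $S,T$ avoiding $w$ represent the reduced pair, then $(x,x')$ is represented by
\[(S,T),\qquad (S\cup\{w\},T\cup\{w\}),\qquad ((S\setminus\{s\})\cup\{w\},T),\]
respectively, where $s\in S$ is the neighbor assigned to the appended term $w$.
\end{lemma}

\begin{proof}
Let $a$ denote the counts before the activation. If $x$ is not a staircase for $a$, take the first $i$ with $a(x_i)<i$. Then $x_i$ is adjacent to $w$. Deleting it leaves a staircase for $a$, since $a(x_j)\geq j-1$ for all $j$. The same holds for $x'$. Use (R1) if neither sequence needs a deletion, and (R2) if both do. If only $x$ does, then $a(x'_k)\geq k$, so $a(w)\geq k$ and (R3) applies. For the last statement, assign $w$ to the deleted terms.
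\end{proof}

\section{Attaching a set of vertices}
\label{sec:attach}

In this section, $V(G)$ is partitioned into a set $W$ and an ordered set $B$, and $A\in\S(G[W])$ has the SSP. We extend $A$ to $G$ so that the new eigenvalues lie at or near zero. Replacing $A$ by $A-\lambda I$ moves them to any other point $\lambda$.

\begin{definition}
Let $Y$ be a matrix with columns ${\bf y}_u\in\R^W$ for $u\in B$, and let $H$ be a symmetric matrix indexed by $B$. Define
\[L(Y,H)=\begin{bmatrix}A&AY\\ Y^\top A&Y^\top AY+H\end{bmatrix}.\]
The pair $(Y,H)$ is \textit{regular} if $L(Y,H)\in\Sbar(G)$ and, for each $v\in B$, a basis of $\ker A$ together with the vectors ${\bf y}_u$, $u<v$, is linearly independent after restriction to $N_W(v)$.
\end{definition}

\begin{example}
\label{ex:C4}
Let $G=K_{2,2}$ with parts $W=\{1,2\}$ and $B=\{3,4\}$, and let $A=\operatorname{diag}(\alpha,\beta)$ with $\alpha,\beta$ distinct and nonzero. Take ${\bf y}_3=(1,1)^\top$ and ${\bf y}_4=(\beta,-\alpha)^\top$. Since ${\bf y}_3^\top A{\bf y}_4=0$, the pair $(Y,O)$ is regular and $L(Y,O)\in\S(G)$. The next lemma turns this into a matrix with spectrum $\{\alpha,\beta,0,0\}$.
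\end{example}

For a single new vertex, the lemma is a version of the Augmentation Lemma of \cite{minors}.

\begin{lemma}
\label{lem:attach}
Let $(Y,H)$ be regular with $L(Y,H)\in\S(G)$, and put $J_\eps=I_W\oplus\eps I_B$. For all small $\eps>0$, there is $A_\eps\in\S(G)$ with the SSP and with spectrum $\spec(A)\cup\spec(\eps^2H)$, such that
\[J_\eps^{-1}A_\eps J_\eps^{-1}\longrightarrow L(Y,H)\quad\text{as }\eps\to0.\]
In particular, $A_\eps\to A\oplus O$.
\end{lemma}

\begin{proof}
For $A'\in\E_{\spec(A)}$ and $Y'\in\R^{W\times B}$, let
\[F_\eps(A',Y')=P(A'\oplus H)P^\top,\quad\text{where } P=\exp\begin{bmatrix}O&-\eps^2Y'\\ Y'^\top&O\end{bmatrix}.\]
This is analytic in $(\eps,A',Y')$, and $F_0(A,Y)=L(Y,H)$. For $\eps>0$, the matrix $Q=J_\eps PJ_\eps^{-1}$ is the exponential of a skew-symmetric matrix, so it is orthogonal. Thus
\[J_\eps F_\eps(A',Y') J_\eps=Q(A'\oplus\eps^2H)Q^\top\]
has the required spectrum.

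We claim that the non-edge entries of $F_0$ define a submersion at $(A,Y)$. The entries at non-edges inside $W$ depend only on $A'$, and they define a submersion because $A$ has the SSP. For $v\in B$, the entries at non-edges from $v$ to $W$ or to earlier vertices of $B$ do not depend on the columns after $v$. Their gradients with respect to column $v$ are among the vectors
\begin{equation}
\label{eq:grad}
A{\bf e}_w\quad(w\in W\setminus N_W(v)),\qquad A{\bf y}_u\quad(u<v).
\end{equation}
A linear relation among these vectors gives a combination of the ${\bf e}_w$ and the ${\bf y}_u$ that lies in $\ker A$. Restricting to $N_W(v)$ and using regularity shows that the relation is trivial. So the Jacobian is block triangular with surjective diagonal blocks, which proves the claim.

By the implicit function theorem, for small $\eps$ there is a point $(A',Y')$, tending to $(A,Y)$, at which the non-edge entries of $F_\eps$ vanish and still define a submersion. The edge entries remain nonzero. Let $A_\eps=J_\eps F_\eps(A',Y') J_\eps$. Up to nonzero scalar factors in its coordinates, the submersion factors through $\E_{\spec(A_\eps)}$, so $A_\eps$ has the SSP.
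\end{proof}

To find regular pairs, we choose one column at a time, as in the construction of orthogonal representations in \cite{LSS}.

\begin{lemma}
\label{lem:regular}
For $v\in B$, let $P_v=\R^{N_W(v)}\cap(\ker A)^\perp$. Suppose that
\begin{itemize}
\item[\rm(i)] for every $v\in B$, each nonzero vector in $\ker A$ has at least two nonzero entries on $N_W(v)$, and
\item[\rm(ii)] for all distinct $u,v\in B$, the bilinear form given by $A^\dagger$ has rank at least $2|B|$ on $P_u\times P_v$.
\end{itemize}
Then for every symmetric $H$ there is a regular pair $(Y,H)$ with $L(Y,H)\in\S(G)$.
\end{lemma}

\begin{proof}
We choose ${\bf c}_v\in P_v$ in the order of $B$ and put ${\bf y}_v=A^\dagger{\bf c}_v$, so that $A{\bf y}_v={\bf c}_v$. Regard vectors as linear functionals through the dot product. A vector vanishes on $P_v$ exactly when it agrees on $N_W(v)$ with a vector in $\ker A$. We maintain the following condition.
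\begin{itemize}
\item[$(*)$] For each untreated $v\in B$ and each $w\in N_W(v)$, the vector ${\bf e}_w$ and the vectors ${\bf y}_u$ chosen so far are independent as functionals on $P_v$.
\end{itemize}
Initially, $(*)$ holds by (i).

Let $v$ be the next vertex. For every $u<v$, require ${\bf y}_u^\top{\bf c}_v+H_{u,v}$ to be $1$ if $u$ is adjacent to $v$, and $0$ otherwise. By $(*)$, these equations define a nonempty affine subspace $C\subseteq P_v$ of codimension less than $|B|$, on which no coordinate in $N_W(v)$ is constant. For $v'>v$, condition (ii) shows that the functionals $A^\dagger{\bf c}$ on $P_{v'}$, with ${\bf c}\in C$, fill an affine space of dimension greater than $|B|$. To preserve $(*)$, they have to avoid finitely many subspaces of dimension less than $|B|$. Hence any ${\bf c}_v$ outside finitely many proper affine subspaces of $C$ has support $N_W(v)$ and preserves $(*)$.

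At the end, $L(Y,H)\in\S(G)$, and the pair is regular by (i) and $(*)$.
\end{proof}

\section{Spectra with bounded multiplicities}
\label{sec:spectra}

We first place one copy of each eigenvalue on a connected subgraph. The remaining copies of an eigenvalue are then attached at vertices whose neighborhoods are joined by many disjoint paths in that subgraph.

The next lemma provides the starting matrix. The existence of a matrix satisfying (a) and (b) is due to Monfared and Shader \cite{MS16}.

\begin{lemma}
\label{lem:simple}
Let $G$ be connected, and let $\Lambda$ be a set of $|G|$ distinct real numbers. All diagonal matrices with spectrum $\Lambda$ lie in one connected component $\X_0(G,\Lambda)$ of $\X(G,\Lambda)$. The matrices $A$ in a dense open subset of this component satisfy the following:
\begin{itemize}
\item[\rm(a)] $A\in\S(G)$;
\item[\rm(b)] no eigenvector of $A$ has a zero entry;
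\item[\rm(c)] if $S,T\subseteq V(G)$ are joined by $k$ disjoint paths, then $(A-\lambda I)^\dagger[S,T]$ has rank at least $k-1$ for every $\lambda\in\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Conjugate a diagonal matrix in $\E_\Lambda$ by a rotation in the two coordinates of an edge. Every matrix commuting with the result is a polynomial in it, and so is supported on the diagonal and on that edge. Hence these conjugates lie in $\X(G,\Lambda)$. A rotation by $\pi/2$ exchanges two diagonal entries, and the transpositions along the edges of a connected graph generate all permutations. This proves the first statement.

On $\E_\Lambda$, the eigenprojections and the matrices $(A-\lambda I)^\dagger$ are fixed polynomials in $A$. It is therefore enough to satisfy each of the finitely many conditions at one point of $\X_0(G,\Lambda)$. For (b), a given eigenvector is nonzero at a given vertex for a suitable diagonal matrix.

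Let $\Delta\in\E_\Lambda$ be diagonal and let $F$ be a spanning subgraph of $G$. The tangent space of $\X(F,\Lambda)$ at $\Delta$ consists of all symmetric matrices supported on the edges of $F$. So $\X_0(G,\Lambda)$ contains matrices $A\in\S(F)$ arbitrarily close to $\Delta$. Taking $F=G$ gives (a).

For (c), let $v$ be the vertex with $\Delta_{v,v}=\lambda$, and let the edges of $F$ be those of $k-1$ of the given paths that avoid $v$. For $A\in\S(F)\cap\E_\Lambda$ close to $\Delta$, we have $A_{v,v}=\lambda$, so the block of $A-\lambda I$ on each of these paths is nonsingular. The inverse of an irreducible tridiagonal matrix has nonzero corner entries. Thus the first and last vertices of the paths index a nonsingular diagonal submatrix of $(A-\lambda I)^\dagger[S,T]$ of order $k-1$.
\end{proof}

\begin{lemma}
\label{lem:classes}
Let $G$ be connected, let $k\geq1$, and let $D\subseteq V(G)$ be such that every vertex outside $D$ has at least $4k$ neighbors in $D$. Then there is a set $W\supseteq D$ with $|W|\leq4|D|$ and $G[W]$ connected, and a partition of $V(G)\setminus W$ into at most $2|D|/k$ classes, such that $N_W(u)$ and $N_W(v)$ are joined by $k$ disjoint paths in $G[W]$ whenever $u$ and $v$ are in the same class.
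\end{lemma}

\begin{proof}
Start with $W=Q=\emptyset$, and let the count of a vertex $v\notin W$ be $a(v)=|N_W(v)|$. Repeatedly select a vertex $w$ of largest count among those not yet selected, and do the following:
\begin{itemize}
\item If $a(w)<k$ and $Q\neq\emptyset$, declare $Q$ a class and reset $Q=\emptyset$.
\item If $w\notin D$ and $a(w)\geq2k$, put $w$ in $Q$. Otherwise, put $w$ in $W$.
\end{itemize}
At the end, declare $Q$ a class if it is nonempty.

At each stage, let $U$ consist of $Q$ and the unselected vertices. We claim that every pair of staircases of length $j\leq k$ is represented by two subsets of $W$ that are joined by $j$ disjoint paths in $G[W]$. This holds initially, and it is preserved when $U$ shrinks. Putting $w$ in $W$ is an activation. At that time, either $a(w)\geq k$, or $Q$ is empty and $a(w)$ is the largest count in $U$. So Lemma \ref{lem:stair} applies. In case (R1) keep the paths, in case (R2) add the one-vertex path $w$, and in case (R3) extend the path starting at $s$ to $w$. This proves the claim. Applying it to two constant staircases of length $k$ in $Q$ gives the required paths for each class.

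A vertex $w\notin D$ enters $W$ only if $a(w)<2k$. It then has more than $2k$ unselected neighbors in $D$, all with count less than $2k$, and it raises their counts. Each vertex of $D$ is raised in this way at most $2k$ times. Hence $|W|\leq2|D|$.

At the start and at each reset, all unselected vertices have count less than $k$. So at least $k$ vertices enter $W$ before the next vertex enters $Q$, and there are at most $2|D|/k$ classes.

Finally, $D$ is a dominating set of a connected graph, so its components can be merged one at a time, adding at most two vertices each time. Move these vertices into $W$. A superset of a connected dominating set is connected, so $G[W]$ is now connected, and $|W|\leq4|D|$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $G$ be a connected graph on $n$ vertices with minimum degree $\delta$. Let $\Lambda$ be a multiset of $n$ real numbers with $q$ distinct elements, each of multiplicity at most $m$. If $q\delta\geq160mn$, then $\Lambda$ is the spectrum of a matrix in $\S(G)$ with the SSP.
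\end{theorem}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_q$ be the distinct elements, with multiplicities $m_1,\ldots,m_q$, and put $k=2m+1$. Note that $n\leq qm$ and $8k\leq\delta$.

Choose each vertex independently with probability $8k/\delta$. Let $D$ consist of the chosen vertices and the vertices with fewer than $4k$ chosen neighbors. By Chernoff's bound, a given vertex is of the second kind with probability at most $e^{-k}$. So for some outcome,
\[|D|\leq\frac{8kn}{\delta}+ne^{-k}\leq\frac{24}{160}\,q+qme^{-2m-1}<\frac q5.\]
Apply Lemma \ref{lem:classes} to $D$.

Greedily choose disjoint sets $B_1,\ldots,B_q$ with $|B_i|=m_i-1$, each nonempty one lying inside a class. At least $q$ vertices of $G$ are unused at every stage. If the process were stuck, then each class would have fewer than $m$ unused vertices, leaving at most $4|D|+2|D|m/k<q$ unused vertices in all. So the process succeeds. Move all unused vertices into $W$. Then $|W|=q$, and $G[W]$ is still connected.

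By Lemma \ref{lem:simple}, there is $A\in\S(G[W])$ with the SSP and with spectrum $\{\lambda_1,\ldots,\lambda_q\}$ such that the following holds for every $i$.
\begin{itemize}
\item[$(\mathrm P_i)$] The eigenvalue $\lambda_i$ is simple, its eigenvector has no zero entry on $W$, and $\rank(A-\lambda_iI)^\dagger[N_W(u),N_W(v)]\geq2m$ for all distinct $u,v\in B_i$.
\end{itemize}

We attach $B_1,\ldots,B_q$ in turn, skipping empty sets. Suppose that the current matrix $A$ satisfies $(\mathrm P_j)$ for all $j\geq i$, and apply Lemma \ref{lem:regular} to $A-\lambda_iI$, with $B=B_i$ and $H=O$. Condition (i) holds because every vertex of $B_i$ has at least two neighbors in $W$. Condition (ii) holds because restricting both arguments of a bilinear form to hyperplanes lowers its rank by at most two, and $2m-2\geq2|B_i|$.

After adding $\lambda_iI$ back, Lemma \ref{lem:attach} gives a matrix with the SSP for the enlarged induced subgraph. It has the same spectrum as $A\oplus\lambda_iI_{B_i}$ and is arbitrarily close to it. For $j>i$, condition $(\mathrm P_j)$ holds for $A\oplus\lambda_iI_{B_i}$ and is open among matrices with this spectrum, so it is preserved. The last matrix has spectrum $\Lambda$.
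\end{proof}

Since $q\geq n/m$, the following is immediate.

\begin{corollary}
\label{cor:main}
Let $G$ be connected with $\delta(G)\geq160m^2$. Then every multiset of $|G|$ real numbers with multiplicities at most $m$ is the spectrum of a matrix in $\S(G)$ with the SSP.
\end{corollary}

The quadratic dependence on $m$ cannot be improved.

\begin{proposition}
\label{prop:sharp}
For every $m\geq5$, there is a connected graph $G$ with $\delta(G)\geq\binom{m-2}{2}-1$ for which the conclusion of Corollary \ref{cor:main} fails.
\end{proposition}

\begin{proof}
Let $h=\lfloor(m-4)/2\rfloor$ and $d=(h+1)(m-2)-1$. Then $d\geq\binom{m-2}2-1$ and $d>mh$. Let $G$ consist of $m$ disjoint copies $C_1,\ldots,C_m$ of $K_d$ and one further vertex adjacent to all the others, so that $\delta(G)=d$. Suppose that $A\in\S(G)$ has the SSP and has $d$ eigenvalues of multiplicity $m$ and one simple eigenvalue.

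Let $\lambda$ be a multiple eigenvalue, and let $r_i$ be its multiplicity in $A[C_i,C_i]$. By interlacing, $\sum_i r_i\geq m-1\geq4$. Any family of the cliques with $\sum r_i\geq2$ supports a $\lambda$-eigenvector of $A$, since the central vertex imposes only one more equation. Two disjoint such families would give eigenvectors ${\bf x},{\bf y}$ for which $X={\bf x}{\bf y}^\top+{\bf y}{\bf x}^\top$ violates the SSP. Hence some $r_i$ is at least two and the others sum to at most one, so $r_i\geq m-2$.

A given clique can play this role for at most $\lfloor d/(m-2)\rfloor=h$ eigenvalues. Therefore $d\leq mh$, a contradiction.
\end{proof}

\subsection{Highly connected graphs}

The obstruction in Proposition \ref{prop:sharp} comes from a cut vertex. For highly connected graphs, Lemma \ref{lem:simple} gives larger multiplicities. The last step of the following proof is the liberation argument of \cite{minors}, which was applied to direct sums in \cite{LOS}.

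\begin{theorem}
\label{thm:cds}
Suppose that a graph $G$ on $n$ vertices has $4m$ disjoint connected dominating sets. Then every multiset $\Lambda$ of $n$ real numbers with multiplicities at most $m$ is the spectrum of a matrix in $\S(G)$ with the SSP.
\end{theorem}

\begin{proof}
Sort $\Lambda$ and deal it cyclically into $\Lambda_1,\ldots,\Lambda_m$. Each $\Lambda_i$ has at least $\lfloor n/m\rfloor$ elements, all distinct. Merge the dominating sets in pairs and keep the $m$ smallest unions. Each has at most $\lfloor n/m\rfloor$ vertices, so they extend to a partition $V_1,\ldots,V_m$ of $V(G)$ with $|V_i|=|\Lambda_i|$. Each $G[V_i]$ is connected, and each vertex outside $V_i$ has at least two neighbors in $V_i$.

Let $A_i\in\X_0(G[V_i],\Lambda_i)$ for each $i$. For $i<j$ and an edge $e$ between $V_i$ and $V_j$, consider the condition that $Z=O$ is the only solution of $A_iZ=ZA_j$ that vanishes on all edges between $V_i$ and $V_j$ other than $e$. It says that a matrix depending polynomially on $A_i$ and $A_j$ has full column rank. It holds when $A_j$ is diagonal and $A_i$ satisfies Lemma \ref{lem:simple}(b), since a nonzero column of $Z$ would then be an eigenvector of $A_i$ with a zero entry. So we can choose the $A_i\in\S(G[V_i])$ to satisfy all these conditions at once.

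Then $A=A_1\oplus\cdots\oplus A_m$ has the SSP with respect to $G$, and with respect to $G-e$ for each edge $e$ between different parts. Thus the entry at each such $e$ has a nonzero differential on $\X(G,\Lambda)$ at $A$. Moving slightly from $A$ in a direction on which none of these differentials vanishes gives the required matrix.
\end{proof}

Censor-Hillel, Ghaffari, Giakkoupis, Haeupler, and Kuhn \cite{CDS} proved that every $k$-connected graph on $n$ vertices has $\Omega(k/\log^2n)$ disjoint connected dominating sets.

\begin{corollary}
\label{cor:conn}
There is a constant $c>0$ such that every graph $G$ on $n\geq2$ vertices realizes, with the SSP, every multiset of $n$ real numbers with multiplicities at most $c\,\kappa(G)/\log^2n$.
\end{corollary}

This is best possible up to a factor $O(\log^2 n)$. The $k$-th power of a long path is $k$-connected, and an eigenvector of any of its matrices is determined by its first $k$ entries.

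\section{The minimum number of distinct eigenvalues}
\label{sec:q}

Corollary \ref{cor:main} gives $q(G)=O(n/\sqrt\delta)$. The loss comes from routing all paths through vertices that carry distinct eigenvalues. In this section, the vertices of an attached set also carry paths for later sets. The key point is that a vertex can pass on a path as soon as it has a choice between two eigenvalues.

We use the following search. Start with $U=V(G)$ and all counts zero. At each step, select a vertex of largest count in $U$, breaking ties by a fixed rule, and call this count the \textit{level} of the step. Then either activate the vertex, or remove it from $U$ without changing any count.

\begin{definition}
A positive definite matrix $A$, indexed by a set of vertices, \textit{serves} a pair of staircases if $\det A^{-1}[S,T]\neq0$ for some sets $S,T$ that represent the pair. A matrix is \textit{ready} at a stage of the search if it lies in $\S(G[W])$ for $W=V(G)\setminus U$, is positive definite, has the SSP, and serves every pair of staircases.
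\end{definition}

At the start, the only staircase is the empty one, and the empty matrix is ready.

\begin{lemma}
\label{lem:batch}
Let $A$ be ready at some stage. Let $B$ be the set of the next $b$ selected vertices, of which $h$ are activated and $t=b-h$ are not. Suppose that $b=1$, or that every vertex of $B$ has count at least $2b$ at the present stage. Then some matrix is ready after these $b$ steps and has at most $2+\max\{h-t,0\}$ more distinct eigenvalues than $A$.
\end{lemma}

\begin{proof}
Let $W$ be the index set of $A$. Order $B$ as $w_1,\ldots,w_b$, where $w_1,\ldots,w_h$ are the activated vertices in the order of their selection. Since $A$ serves pairs of constant staircases,
\begin{equation}
\label{eq:rank}
\rank A^{-1}[N_W(w_i),N_W(w_j)]\geq2b\quad\text{for all }i\neq j.
\end{equation}
Let $\Theta$ be the multiset consisting of $\min\{h,t\}$ copies of $1$, of $t$ copies of $2$, and of $\max\{h-t,0\}$ distinct numbers greater than $2$. Let $\Z$ be the set of regular pairs $(Y,H)$ for $G[W\cup B]$ with $\spec(H)=\Theta$. For such a pair, $L(Y,H)$ is congruent to $A\oplus H$, so it is positive definite. By \eqref{eq:rank} and Lemma \ref{lem:regular}, some point of $\Z$ has $L(Y,H)\in\S(G[W\cup B])$.

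\medskip
{\bf Claim 1:} The set $\Z$ is irreducible in the Zariski topology.

Given $Z\in\R^{W\times B}$ and a symmetric $H$, define $Y=\Pi(Z,H)$ one column at a time. Column $v$ of $Y$ is the orthogonal projection of column $v$ of $Z$ onto the affine subspace on which $L(Y,H)$ vanishes at the non-edges from $v$ to $W$ and to earlier vertices of $B$. We define $\Pi$ only where the vectors \eqref{eq:grad} are independent at every step. This domain is Zariski open, and on it $\Pi$ is given by rational functions with nonvanishing denominators. The pair $(\Pi(Z,H),H)$ is regular, and $\Pi(Y,H)=Y$ whenever $(Y,H)$ is regular.

Write $H=Q\operatorname{diag}(\Theta)Q^\top$ with $Q\in SO(b)$. Then $\Z$ is the image, under a rational map, of a nonempty Zariski open subset of the irreducible variety $\R^{W\times B}\times SO(b)$. This proves the claim.

\medskip
{\bf Claim 2:} Each pair $\sigma$ of staircases after the $b$ steps is served by $L(Y,H)$ for some $(Y,H)\in\Z$.

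Put $\sigma_i=\sigma$ for $h\leq i\leq b$. For $i=h,\ldots,1$, let $\sigma_{i-1}$ be the reduction of $\sigma_i$ given by Lemma \ref{lem:stair} for the activation of $w_i$. Then $A$ serves $\sigma_0$. For $i=0,\ldots,b$, we construct a regular pair $(Y_i,H_i)$ for $G[W\cup\{w_1,\ldots,w_i\}]$ such that
\begin{itemize}
\item $\spec(H_i)$ is a submultiset of $\Theta$,
\item $L(Y_i,H_i)$ serves $\sigma_i$, and
\item the columns of $Y_i$ are independent on $N_W(w_j)$ for every $j>i$.
\end{itemize}
The empty pair works for $i=0$, and the case $i=b$ proves the claim.

For the inductive step, write $Y=Y_{i-1}$, $H=H_{i-1}$, and $L=L(Y,H)$. Let $N$ be the set of neighbors of $w_i$ in $W\cup\{w_1,\ldots,w_{i-1}\}$. For ${\bf c}\in\R^N$, with parts ${\bf c}_W$ on $W$ and ${\bf c}_B$ on $\{w_1,\ldots,w_{i-1}\}$, put $g({\bf c})={\bf c}_B-Y^\top{\bf c}_W$. For $\theta>0$, let
\[C_\theta=\{{\bf c}\in\R^N: g({\bf c})\perp\ker(H-\theta I)\}.\]
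The map $g:\R^N\to\R^{i-1}$ is onto, because the columns of $Y$ are independent on $N_W(w_i)$. Different eigenspaces of $H$ meet only in zero, so
\begin{equation}
\label{eq:two}
C_1+C_2=\R^N.
\end{equation}

Fix ${\bf c}\in C_\theta$ and let $\eta$ be small. Direct multiplication gives
\[\begin{bmatrix}L&\eta{\bf c}\\ \eta{\bf c}^\top&\theta\end{bmatrix}=L(Y',H'),\]
where
\[Y'=\begin{bmatrix}Y&\eta A^{-1}{\bf c}_W\end{bmatrix}\quad\text{and}\quad
H'=\begin{bmatrix}H&\eta g({\bf c})\\ \eta g({\bf c})^\top&\theta-\eta^2{\bf c}_W^\top A^{-1}{\bf c}_W\end{bmatrix}.\]
The pair $(Y',H')$ is regular, also for $\eta=0$. Write $g({\bf c})=(H-\theta I){\bf r}$, and let
\[H_i=R\,(H\oplus[\theta])\,R^\top,\quad\text{where }R=\exp\begin{bmatrix}O&-\eta{\bf r}\\ \eta{\bf r}^\top&0\end{bmatrix}.\]
Then $\spec(H_i)=\spec(H)\cup\{\theta\}$ and $H_i=H'+O(\eta^2)$. The map $\Pi$ for the first $i$ vertices is smooth near every regular pair, so $Y_i=\Pi(Y',H_i)$ is defined and equals $Y'+O(\eta^2)$. Thus $(Y_i,H_i)$ is regular, and
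\begin{equation}
\label{eq:inverse}
L(Y_i,H_i)^{-1}=\begin{bmatrix}L^{-1}&-\frac\eta\theta L^{-1}{\bf c}\\[2pt] -\frac\eta\theta{\bf c}^\top L^{-1}&\frac1\theta\end{bmatrix}+O(\eta^2).
\end{equation}

It remains to choose $\theta$ and ${\bf c}$. For $j>i$ and small $\eta\neq0$, the columns of $Y_i$ are independent on $N_W(w_j)$ provided that the restriction of $A^{-1}{\bf c}_W$ to this set is outside the span of the restricted columns of $Y$. The space $C_\theta$ contains a subspace of $\R^{N_W(w_i)}$ of codimension less than $b$. So by \eqref{eq:rank}, for any $\theta$, these requirements exclude only finitely many proper subspaces of $C_\theta$.

Let $S,T$ represent $\sigma_{i-1}$ with $\det L^{-1}[S,T]\neq0$. If $i>h$, or if the reduction is (R1) or (R2), then \eqref{eq:inverse} and Lemma \ref{lem:stair} show that $\sigma_i$ is served for small $\eta$, whatever $\theta$ and ${\bf c}$ are.

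In case (R3), we may assume by symmetry that $w_i$ is to replace a vertex $s\in S\cap N$. Let $\alpha({\bf c})$ be the determinant obtained from $L^{-1}[S,T]$ by replacing row $s$ with the restriction of ${\bf c}^\top L^{-1}$ to $T$. This is a linear functional on $\R^N$, and $\alpha({\bf e}_s)\neq0$. By \eqref{eq:inverse}, the minor needed for $\sigma_i$ is
\[\pm\frac\eta\theta\,\alpha({\bf c})+O(\eta^2).\]
So it is enough that $\alpha$ does not vanish on $C_\theta$.

Give the first $\max\{h-t,0\}$ vertices the elements of $\Theta$ greater than $2$. For them, $C_\theta=\R^N$. At each of the next $\min\{h,t\}$ vertices, both $1$ and $2$ still have an unused copy in $\Theta$, and by \eqref{eq:two} one of them is suitable. Give the last $t$ vertices the remaining elements of $\Theta$. This proves the claim.

\medskip
Serving a pair of staircases and having nonzero edge entries are Zariski open conditions on $\Z$. There are finitely many of them, and each holds somewhere. By Claim 1, they all hold at one point $(Y,H)\in\Z$. Apply Lemma \ref{lem:attach} to this point. The matrix $A_\eps$ has the SSP and has spectrum $\spec(A)\cup\eps^2\Theta$. Since $J_\eps A_\eps^{-1}J_\eps\to L(Y,H)^{-1}$, it is ready for small $\eps$.
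\end{proof}

\begin{theorem}
\label{thm:q}
Let $G$ be a graph on $n$ vertices with minimum degree $\delta\geq2$. Then
\[q(G)\leq\frac{168\,n\lceil\log_2\delta\rceil}{\delta},\]
and some matrix in $\S(G)$ with the SSP has at most this many distinct eigenvalues.
\end{theorem}

\begin{proof}
Run the search, activating each selected vertex independently with probability $1/3$. The level rises by at most one from one step to the next.

Let $n_j$ be the number of steps with level less than $j$. Call an edge $uv$, with $u$ selected before $v$, \textit{low} if $v$ has count less than $j$ when $u$ is selected. For a fixed $v$, each such edge raises the count of $v$ with conditional probability $1/3$, and at most $j$ of them do so. Hence the expected number of low edges is at most $3jn$. Every edge at a vertex selected at a level less than $j$ is low. Therefore,
\begin{equation}
\label{eq:levels}
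\mathbb{E}[n_j]\leq\frac{6jn}{\delta}.
\end{equation}

Divide the steps into consecutive \textit{batches}. The size of a batch is the largest $b\leq\delta$ such that the next $b$ steps exist and all have level at least $3b$. If there is no such $b\geq1$, the size is $1$. When $b>1$, every vertex of the batch has count at least $2b$ at the start of the batch. So Lemma \ref{lem:batch} applies to the batches in turn, and it produces a matrix in $\S(G)$ with the SSP.

Whether a batch starts at a given step depends only on the random choices before that step. From that step on, the number of activated vertices minus the number of other selected vertices is a random walk that moves up with probability $1/3$. It ever reaches height $j$ with probability at most $2^{-j}$, so its maximum has expectation at most $1$. Consequently, the expected number of distinct eigenvalues is at most three times the expected number of batches.

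There are at most $n/\delta$ batches of size $\delta$. Let $r<\delta$ be a power of two, and consider the batches of size $b<\delta$ with $r\leq b<2r$. Each of them, except possibly the last, is followed by at least $r$ steps. By the maximality of $b$, some step of such a batch, or the step just after it, has level less than $3(b+1)\leq6r$. So the $r$ steps following the batch all have level less than $9r$. These sets of $r$ steps are disjoint for different batches under consideration. By \eqref{eq:levels}, the expected number of these batches is at most
\[1+\frac{\mathbb{E}[n_{9r}]}{r}\leq\frac{55n}{\delta}.\]

There are $\lceil\log_2\delta\rceil\geq1$ values of $r$, so the expected number of batches is at most $56n\lceil\log_2\delta\rceil/\delta$. Some outcome of the search therefore gives the stated bound.
\end{proof}

\begin{example}
\label{ex:chain}
Take $t$ copies of $K_{\delta+1}$, choose distinct vertices $x_i,y_i$ in the $i$-th copy, and add the edges $y_ix_{i+1}$. In the resulting graph $G$, there is a unique shortest path from $x_1$ to $y_t$, and it has length $2t-1$. As in \cite{Ahmadi}, for $A\in\S(G)$ the $x_1,y_t$-entry of $A^j$ is zero for $j<2t-1$ and nonzero for $j=2t-1$. So the minimal polynomial of $A$ has degree at least $2t$, and $q(G)\geq2n/(\delta+1)$.
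\end{example}

We do not know whether the logarithm in Theorem \ref{thm:q} is needed. Also, Proposition \ref{prop:sharp} restricts only matrices with the SSP. A positive answer to the following question would remove the logarithm from the bound on $q(G)$.

\begin{question}
Is there a constant $c>0$ such that every connected graph $G$ realizes, not necessarily with the SSP, every multiset of $|G|$ real numbers with multiplicities at most $c\,\delta(G)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ahmadi}
B.~Ahmadi, F.~Alinaghipour, M.~S. Cavers, S.~Fallat, K.~Meagher, and S.~Nasserasr.
Minimum number of distinct eigenvalues of graphs.
{\em Electron. J. Linear Algebra}, 26:673--691, 2013.

\bibitem{minors}
W.~Barrett, S.~Butler, S.~M. Fallat, H.~T. Hall, L.~Hogben, J.~C.-H. Lin, B.~L. Shader, and M.~Young.
The inverse eigenvalue problem of a graph: Multiplicities and minors.
{\em J. Combin. Theory Ser. B}, 142:276--306, 2020.

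\bibitem{SSP}
W.~Barrett, S.~Fallat, H.~T. Hall, L.~Hogben, J.~C.-H. Lin, and B.~L. Shader.
Generalizations of the Strong Arnold Property and the minimum number of distinct eigenvalues of a graph.
{\em Electron. J. Combin.}, 24(2):P2.40, 2017.

\bibitem{CDS}
K.~Censor-Hillel, M.~Ghaffari, G.~Giakkoupis, B.~Haeupler, and F.~Kuhn.
Tight bounds on vertex connectivity under sampling.
{\em ACM Trans. Algorithms}, 13(2), Article 19, 2017.

\bibitem{CdV}
Y.~Colin de Verdi\`ere.
Sur un nouvel invariant des graphes et un crit\`ere de planarit\'e.
{\em J. Combin. Theory Ser. B}, 50:11--21, 1990.

\bibitem{Hall}
H.~T. Hall.
The Delta Theorem: A dimension bound for faithful orthogonal graph representations.
arXiv:2601.01211, 2026.

\bibitem{Lin}
J.~C.-H. Lin.
Using a new zero forcing process to guarantee the Strong Arnold Property.
{\em Linear Algebra Appl.}, 507:229--250, 2016.

\bibitem{LOS}
J.~C.-H. Lin, P.~Oblak, and H.~\v{S}migoc.
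The liberation set in the inverse eigenvalue problem of a graph.
{\em Linear Algebra Appl.}, 675:1--28, 2023.

\bibitem{LSS}
L.~Lov\'asz, M.~Saks, and A.~Schrijver.
Orthogonal representations and connectivity of graphs.
{\em Linear Algebra Appl.}, 114/115:439--454, 1989. Correction in 313:101--105, 2000.

\bibitem{MS13}
K.~H. Monfared and B.~L. Shader.
Construction of matrices with a given graph and prescribed interlaced spectral data.
{\em Linear Algebra Appl.}, 438:4348--4358, 2013.

\bibitem{MS16}
K.~H. Monfared and B.~L. Shader.
The nowhere-zero eigenbasis problem for a graph.
{\em Linear Algebra Appl.}, 505:296--312, 2016.

\bibitem{NI}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph.
{\em Algorithmica}, 7:583--596, 1992.

\bibitem{TY}
R.~E. Tarjan and M.~Yannakakis.
Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs.
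{\em SIAM J. Comput.}, 13:566--579, 1984.

\end{thebibliography}

\end{document}
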